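\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tH}{\widetilde H}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CC}{\textsc{CompletenessC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Facets, Ridges, and Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Joswig and Ziegler proved that a minor of the incidence matrix of a
$d$-polytope is complete exactly if its crosscut complex has non-zero
reduced homology in degree $d-1$. We give a proof of about one page
that starts from the definition of simplicial homology. It rests on two
facts: every ridge lies in two facets, and the facets are connected
through ridges. It uses no nerve theorem and no topological space. The
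same two facts yield a polynomially checkable certificate for
incompleteness.
\end{abstract}

\section{Introduction}

A convex polytope can be specified by its vertices or by its facets,
and a convex hull algorithm has to produce one list from the other. Any
such algorithm must recognize when it is finished. This leads to the
\emph{completeness problem}: given some vertices and some facets of a
$d$-polytope~$P$, decide whether any are missing. See Kaibel \&
Pfetsch~\cite{KP03} for its relation to vertex and facet enumeration.

Joswig and Ziegler \cite[Thm.~5.1]{JZ} showed that the answer can be read
off from one homology group of the \emph{crosscut complex}, which depends
only on the given incidences. Their proof passes through topology. The
nerve theorem replaces the crosscut complex by a homotopy equivalent
subset of~$\partial P$. This subset is a subcomplex of some triangulation
of~$\partial P$, the boundary $\partial P$ is a sphere, and a triangulated
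sphere has top homology while its proper subcomplexes have none. The
argument is brief because all these results, and the homotopy invariance
of homology, are taken as known.

Streamlined proofs of the nerve theorem are now available; see Bauer,
Kerber, Roll \& Rolle~\cite{BKRR} and Yoon~\cite{Yoon}. They shorten the
first step of this argument and leave the others in place. Recently
Allamigeon, Id-Sahra and Strub~\cite{AIS} gave a self-contained proof of
another completeness criterion over~$\Z_2$. It concerns coverings by
normal cones and requires coordinates. We do not know of a second proof
of the combinatorial criterion in the literature.

The aim of this note is to prove that criterion directly. If the homology
group is non-zero, we discard facets for as long as it stays non-zero.
Induction on the dimension shows that each surviving facet has all of its
vertices and all of its neighbors, so nothing was missing. Conversely, if
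nothing is missing, we build a cycle face by face, and a second induction
shows that it does not bound. Everything we need about homology is proved
below, in a few lines of linear algebra.

The tools are classical. Lemma~\ref{lem:split} is the relevant piece of
the Mayer--Vietoris sequence. Applying it to one maximal simplex at a time
is a familiar device, used for instance by Jung, Kim, Kim \&
Kim~\cite{JKKK} to bound Leray numbers. Propagation across ridges is the
usual argument for the top homology of a pseudomanifold, and our cycle is
built as in the acyclic carrier theorem; see Munkres~\cite{Munkres} for
both. Our contribution is the induction hypothesis of
Lemma~\ref{lem:only}, which makes the pseudomanifold argument work in the
crosscut complex itself, although its dimension may be far larger
than~$d-1$. In the last section, which is independent of the homology
criterion, we also reprove the certificate theorem \cite[Thm.~6.4]{JZ}.

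\section{\CC{} via families of faces}

The \emph{incidence matrix} $I_P$ of a polytope $P$ has a row for each
facet and a column for each vertex, with entry $1$ if the facet contains
the vertex and $0$ otherwise. Selecting a set $\cF$ of facets and a set
$\cV$ of vertices gives a \emph{minor}~$J$, which is \emph{complete} if
all facets and all vertices are selected. The problem studied
in~\cite{JZ} is the following.

\medskip\noindent
\CC$(d,J)$:\\
\textbf{Input:} a dimension $d$; a minor $J$ of $I_P$ for some
$d$-polytope~$P$\\
\textbf{Output:} \textbf{yes} if $J$ is complete, \textbf{no} otherwise
\medskip

\noindent
We assume $d\ge1$. (For a point, $I_P=(0)$ is the only minor with a row
and a column, and Theorem~\ref{thm:main} holds trivially for it.)

The faces of $P$, including $\emptyset$ and $P$, form a lattice that is
graded by dimension and closed under intersection. We call all faces other
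than $P$ \emph{proper}. Two facets are \emph{neighbors} if they share a
\emph{ridge}, that is, a face of codimension~$2$. We use two textbook
facts \cite[Lects.~2 and~3]{Ziegler}.
\begin{itemize}
\item[(D)] If $R\subset G$ are faces with $\dim G=\dim R+2$, then exactly
two faces lie strictly between them.
\item[(C)] Any two facets are joined by a sequence of neighboring facets.
(Equivalently, the graph of the polar polytope is connected.)
\end{itemize}

For the induction we allow $\cF$ to be any set of faces. With the set
$\cV$ of vertices understood, put
\[
\Gamma(F)\ :=\ 2^{\cV\cap F},\qquad
\Gamma(\cF)\ :=\ \bigcup_{F\in\cF}\Gamma(F).
\]
If $\cF$ and $\cV$ index the rows and columns of $J$, then $\Gamma(\cF)$
is the \emph{crosscut complex} $\Gamma(J)$.

Homology is reduced, with coefficients in $\Z_2$. Thus for $k\ge-1$ a
$k$-chain is a formal sum of simplices with $k+1$ vertices, and
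$\partial\sigma=\sum_{v\in\sigma}(\sigma\setminus\{v\})$. In a full
simplex $2^S$ with $S\ne\emptyset$ every cycle $z$ bounds. Indeed, take
$v\in S$ and write $z=v*x+y$, where $x$ and $y$ avoid~$v$, and $v*{}$
adjoins $v$ to each simplex. Then $\partial z=0$ gives $x=\partial y$, so
$z=\partial(v*y)$. For $k\ge0$ it is trivial that $k$-cycles also bound if
$S=\emptyset$.

Now single out a face $G\in\cF$, and set
\[
\cF-G\ :=\ \cF\setminus\{G\},\qquad
\cF_G\ :=\ \{F\cap G: F\in\cF-G\}.
\]
The complexes $\Gamma(G)$ and $\Gamma(\cF-G)$ have union $\Gamma(\cF)$ and
intersection $\Gamma(\cF_G)$. So each cycle of $\Gamma(\cF)$ can be split
as $z=a+b$, with $a$ in $\Gamma(G)$ and $b$ in $\Gamma(\cF-G)$, and then
$\partial a=-\partial b$ is a cycle of $\Gamma(\cF_G)$.

\begin{lem}\label{lem:split}
Let $z=a+b$ be any such splitting of a $k$-cycle, $k\ge0$.
\begin{itemize}
\item[\rm(i)] If $z$ bounds in $\Gamma(\cF)$, then $\partial a$ bounds in
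$\Gamma(\cF_G)$.
\item[\rm(ii)] If $\tH_k(\Gamma(\cF-G))=0$, then the converse holds.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $z=\partial(a'+b')$ with $a'$ in $\Gamma(G)$ and $b'$ in
$\Gamma(\cF-G)$. The chain $a-\partial a'=\partial b'-b$ lies in both
complexes, and its boundary is $\partial a$.

(ii) Let $\partial a=\partial e$ with $e$ in $\Gamma(\cF_G)$. Then
$z=(a-e)+(b+e)$ is the sum of a $k$-cycle in the simplex $\Gamma(G)$ and a
$k$-cycle in $\Gamma(\cF-G)$. Both of them bound.
\end{proof}

\section{The homology criterion via induction}

\begin{lem}\label{lem:only}
Let $d\ge1$, let $P$ be a polytope of dimension at most $d$, let $\cV$ be
a set of vertices, and let $\cF$ be a set of proper faces of~$P$. If
$\tH_{d-1}(\Gamma(\cF))\neq0$, then $\dim P=d$, every vertex of $P$ is
in~$\cV$, and every facet of $P$ is in~$\cF$.
\end{lem}

\begin{proof}
If $d=1$, then $\Gamma(\cF)$ has at least two vertices. So $P$ is a
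segment, and both endpoints belong to $\cV$ and to~$\cF$.

Let $d\ge2$. Passing to a subset, we may assume that $\cF$ is
inclusion-minimal with $\tH_{d-1}(\Gamma(\cF))\ne0$. Then $\cF$ is
non-empty, and none of its members contains another. Consider any
$G\in\cF$. By minimality $\tH_{d-1}(\Gamma(\cF-G))=0$, so
Lemma~\ref{lem:split}(ii), applied to a cycle that does not bound, gives
\[
\tH_{d-2}(\Gamma(\cF_G))\ \ne\ 0.
\]
Here $\cF_G$ is a set of proper faces of $G$, and $\dim G\le d-1$. By
induction, applied to $G$, $\cV\cap G$ and~$\cF_G$, we find that
$\dim G=d-1$, that every vertex of $G$ is in $\cV$, and that every facet
of $G$ lies in a second member of~$\cF$.

Since $G$ was arbitrary, $\dim P=d$ and $\cF$ consists of facets. By (D),
all neighbors of a member of $\cF$ are in~$\cF$. By (C), $\cF$ contains
all facets. Every vertex lies on a facet, so $\cV$ contains all vertices.
\end{proof}

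\begin{thm}[Joswig \& Ziegler]\label{thm:main}
A minor $J$ of the incidence matrix of a $d$-polytope $P$ satisfies
$\tH_{d-1}(\Gamma(J);\Z_2)\ne0$ if and only if it is complete.
\end{thm}

\begin{proof}
If the group is non-zero, then $J$ is complete by Lemma~\ref{lem:only}.

Conversely, let $J$ be complete. For a non-empty face $G$ let $\cF(G)$ be
the set of its facets. Let $c_\emptyset$ be the empty simplex, viewed as a
$(-1)$-chain. In order of increasing dimension, choose for each non-empty
face $G$ a $(\dim G)$-chain $c_G$ in $\Gamma(G)$ with
\[
\partial c_G\ =\ z_G\ :=\ \sum_{H\in\cF(G)}c_H .
\]
This is possible because $\Gamma(G)$ is a non-empty simplex and $z_G$ is a
cycle: by (D), $\partial z_G$ is the sum of two copies of $c_R$ for each
ridge $R$ of~$G$.

We claim that $z_G$ does not bound in $\Gamma(\cF(G))$. If $G$ is a
vertex, this complex is $\{\emptyset\}$ and $z_G=c_\emptyset\ne0$.
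Otherwise take a facet $H$ of $G$ and split off $a=c_H$ from~$z_G$. If
$z_G$ were a boundary, then by Lemma~\ref{lem:split}(i) the cycle
$\partial c_H=z_H$ would bound in
$\Gamma(\cF(G)_H)\subseteq\Gamma(\cF(H))$, which is false by induction.
For $G=P$ the claim gives a $(d-1)$-cycle that does not bound
in~$\Gamma(J)$.
\end{proof}

As noted in~\cite{JZ}, one may replace $\Z_2$ by any commutative ring with
$1\ne0$. Our proof covers this too. With oriented simplices, cycles in a
simplex still bound their cones, and both lemmas hold verbatim. In the
theorem, orient all non-empty faces, vertices positively, and give $c_H$ a
minus sign in $z_G$ whenever $H\ne\emptyset$ does not carry the boundary
orientation from~$G$. The two facets through a ridge induce opposite
orientations on it, so the two copies of $c_R$ still cancel. The last step
then uses $a=\pm c_H$.

The original proof also identifies the homotopy type of $\Gamma(J)$. Ours
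does not, and neither the theorem nor the algorithm based on it
in~\cite{JZ} requires this.

\section{A Certificate via flags}

Let $J$ be a minor of $I_P$ with rows $\cF$ and columns $\cV$, where
$\dim P=d$. We apply to $J$ the closure operator that Kaibel and
Pfetsch~\cite{KP02} use for computing face lattices. For
$\emptyset\ne S\subseteq\cV$ let $\cl(S)$ be the set of those $v\in\cV$
that lie on every $F\in\cF$ containing~$S$, and put
$\cl(\emptyset):=\emptyset$. A set is \emph{closed} if it equals its
closure. Call a maximal chain of closed sets
\[
\emptyset=S_{-1}\ \subset\ S_0\ \subset\ \dots\ \subset\ S_r=\cV
\]
\emph{defective} if $r\ne d$, or if some $S_i$ with $0\le i<r$ is the only
closed set strictly between $S_{i-1}$ and~$S_{i+1}$. The flag argument in
the next proof is the one by which Dobbins~\cite{Dobbins} shows that an
embedding between flag connected diamond lattices of equal rank is
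surjective.

\begin{thm}\label{thm:cert}
The minor $J$ is incomplete if and only if it has a defective chain. Such
a chain can be checked in polynomial time, so it is a certificate for the
answer \textbf{no} to \CC$(d,J)$.
\end{thm}

\begin{proof}
If $J$ is complete, the closed sets are the vertex sets of the faces
of~$P$. The face lattice is graded and satisfies (D), so no chain is
defective.

Conversely, suppose that no chain is defective. Let $\langle S\rangle$ be
the smallest face of $P$ containing~$S$. For closed $S$ we have
$\cV\cap\langle S\rangle=S$, so $S\mapsto\langle S\rangle$ is injective
and order preserving on closed sets. Hence it takes maximal chains to
complete flags of~$P$. By (D), the resulting non-empty set of flags is
closed under exchanging a single face. Such exchanges connect all complete
flags of~$P$: flags through the same facet are connected by induction, a
flag through a ridge can be moved to the neighboring facet, and (C)
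applies. So every complete flag occurs. In particular, each vertex has the
form $\langle S_0\rangle$ and thus lies in~$\cV$. Each facet has the form
$\langle S_{d-1}\rangle$. The closed set $S_{d-1}$ is neither $\emptyset$
nor~$\cV$, so it lies in some $F\in\cF$, and then
$\langle S_{d-1}\rangle=F$. Thus $J$ is complete.

Closures can be computed from $J$ in polynomial time. A chain of closed
sets from $\emptyset$ to $\cV$ is maximal exactly if
$\cl(S_{i-1}\cup\{v\})=S_i$ for all $i$ and all
$v\in S_i\setminus S_{i-1}$. In that case, $S_i$ is the only closed set
strictly between $S_{i-1}$ and $S_{i+1}$ exactly if
$\cl(S_{i-1}\cup\{v\})=S_{i+1}$ for all $v\in S_{i+1}\setminus S_i$.
\end{proof}

As in~\cite{JZ}, the check presupposes that $J$ really is a minor for some
$d$-polytope. We end by recalling that the \textbf{yes} case is less well
understood: no polynomially checkable certificate for it is known, even
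when coordinates are given~\cite{AIS,KP03}.

\end{document}
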